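\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Formal symplectic groupoids in a basis of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the formal symplectic groupoid of an arbitrary Poisson structure on $\R^d$. Our main result is a formula for its generating function, and for products of any number of factors, in an explicit basis of Kontsevich trees. Each coefficient is a rational number given by an iterated integral of polynomials, and it is unique. The rooted tree formula of Cabrera and Dherin for the source map is a special case. As an application, we evaluate every linear combination of Kontsevich tree weights that is determined by the generating function, and we classify the trees whose individual weight is so determined.
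\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symplectic groupoid is to a Poisson manifold $(M,\pi)$ what a Lie group is to its Lie algebra. Its source map is a symplectic realization of $M$, and its multiplication is the semiclassical counterpart of a star product. For $M=\R^d$ there is a canonical formal symplectic groupoid. Its arrows are the points $(p,x)$ of $T^*\R^d$, and its multiplication is encoded in a generating function $S(p_1,p_2,x)$. If $\pi$ is linear, then $S$ is the Baker--Campbell--Hausdorff series and the coefficients of the source map are given by the Bernoulli numbers.

For a non-linear Poisson structure, Cabrera and Dherin \cite{CD} expanded the source map, which is Karasev's realization \cite{Karasev}, as a Butcher series \cite{Butcher}:
\begin{equation}\label{eq:CD}
\alpha(p,x)=x+\sum_{\tau}\frac{I_\tau(0)}{\sigma(\tau)}\,D_\tau,\qquad
I_{[\tau_1,\dots,\tau_r]}(\theta)=\int_0^1d\lambda\int_\theta^\lambda I_{\tau_1}(u)\cdots I_{\tau_r}(u)\,du .
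\end{equation}
Here $\tau$ runs over rooted trees, $\sigma(\tau)$ is the symmetry coefficient, and $D_\tau$ is the elementary differential of the vector field $\pi^{ij}p_i\partial_j$. They also identified $I_\tau(0)$ with a Kontsevich weight. The terms of \eqref{eq:CD} are linearly independent, and each coefficient is one iterated integral of polynomials.

For the multiplication two expansions are available, and neither is reduced modulo the Jacobi identity. The first, due to Cattaneo, Dherin and Felder \cite{CDF}, writes $S$ as the tree part of Kontsevich's star product \cite{Kontsevich}. Its coefficients are configuration space integrals, which can be evaluated in terms of multiple zeta values by the algorithm of Banks, Panzer and Pym \cite{BPP}. Felder and Willwacher \cite{FW} found a tree with seven vertices whose weight involves $\zeta(3)^2/\pi^6$. The second, due to Cabrera \cite{Cabrera}, is a sum over networks of rooted trees with recursively determined coefficients. He suggested that this recursion might serve to compute Kontsevich weights. In the linear case, the coefficients in a basis are known: see \cite{CM} for Hall bases, and \cite{BS} for the related Eulerian idempotent.

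In this paper we extend \eqref{eq:CD}, with both of its properties, to the whole groupoid. We describe a set of Kontsevich trees, called \emph{central}, whose symbols $B_b$ form a basis of the span of all tree symbols on Poisson structures (Theorems \ref{thm:normal} and \ref{thm:central}). We then prove (Theorem \ref{thm:main}) that the generating function of the product of $k\ge2$ arrows is
\[
S_k(p_1,\dots,p_k,x)=\langle p_1+\dots+p_k,x\rangle+\sum_{b\ \mathrm{central}}\frac{w_b}{\sigma(b)}\,B_b .
\]
For a tree $b$ with branches $v_1,\dots,v_r,\xi,\eta$, the coefficient is
\[
w_b=\oint dt\int_0^{q_\xi(t)}F^\xi_{v_1}\cdots F^\xi_{v_r}\,G^\xi_\eta\,ds ,
\]
where $q$, $F$ and $G$ are piecewise polynomial functions attached to the branches by integrals of the same kind. The same functions give all first derivatives of $S_k$ in a basis, and \eqref{eq:CD} is the formula for $\partial_{p_2}S_2$ at $p_2=0$.

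This also settles what the groupoid says about Kontsevich weights. It imposes exactly one rational linear equation on them for each central tree (Corollary \ref{cor:weights}). It determines the weight of a single tree precisely when that tree belongs to a two-sided version of the family in \cite{CD} (Theorem \ref{thm:rigid}). We do not compute the other individual weights, which cannot be read off from $S$.

Several of our tools are borrowed. Describing products by homotopies of cotangent paths comes from \cite{CF,CrF}. Removing basis elements one at a time is Lazard elimination, used for Lie series by Sussmann \cite{Sussmann}. Rooting a tree to obtain operations on vectors and covectors is the device that Khoroshkin \cite{Khoroshkin} develops for dioperads. Our normal forms resemble the primitive operations of Shestakov and Umirbaev \cite{SU}, and rooting a tree at its centroid is classical.

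The paper is organized as follows. In Section \ref{sec:general} we recall the groupoid and relate products to closed polygons. In Section \ref{sec:basis} we construct the bases. Section \ref{sec:formula} contains the main formula, and Section \ref{sec:Kontsevich} the comparison with Kontsevich weights. Our conventions for Kontsevich trees are in Appendix \ref{app}.

\section{General results}\label{sec:general}

In this section we state the two known results that we use, and we translate them into a boundary value problem.

\subsection{The formal symplectic groupoid}

Let $\pi$ be a smooth Poisson structure on $\R^d$. We write $\pi(\lambda,\mu)=\pi^{ij}\lambda_i\mu_j$ and $(\pi^\sharp\lambda)^j=\pi^{ij}\lambda_i$. All series are formal power series in the momenta, and $\pi(x+\cdots)$ stands for the Taylor expansion at $x$. We put the deformation parameter equal to $1$; the generating function for $\epsilon\pi$ is $\epsilon^{-1}S(\epsilon p_1,\epsilon p_2,x)$. With the notation of Appendix \ref{app}, let
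\begin{equation}\label{eq:SK}
S(p_1,p_2,x)=\langle p_1+p_2,x\rangle+\sum_{n\ge1}\frac1{2^n\,n!}\sum_{\Gamma\in T_{n,2}}W_\Gamma\,\hat B_\Gamma .
\end{equation}

\begin{thm}[{\cite[Theorem 1 and Section 2]{CDF}}]\label{thm:CDF}
The formulas
\begin{gather*}
\alpha(p,x)=\partial_{p_2}S(p,0,x),\qquad \beta(p,x)=\alpha(-p,x),\\
(p_1,\partial_{p_1}S)\cdot(p_2,\partial_{p_2}S)=(\partial_xS,x)
\end{gather*}
define the source, target and product of a formal symplectic groupoid. In particular, the factors $g,h$ of a product satisfy $\alpha(g)=\beta(h)$, $\beta(gh)=\beta(g)$ and $\alpha(gh)=\alpha(h)$.
\end{thm}

The \emph{path of the arrow} $(p,x)$ is the unique formal solution $\gamma$ of
\[
\dot\gamma=\pi^\sharp(\gamma)p,\qquad \int_0^1\gamma(t)\,dt=x .
\]
Karasev's realization is the map $(p,x)\mapsto\gamma(1)$.

\begin{thm}[{\cite{Dherin}, \cite[Section 4.2]{CD}}]\label{thm:source}
The source map is Karasev's realization: $\alpha(p,x)=\gamma(1)$.
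\end{thm}

Reversing time gives $\beta(p,x)=\gamma(0)$.

\subsection{Products and closed polygons}

Put $S_2=S$. For $k\ge3$, let $S_k(p_1,\dots,p_k,x)$ be the formal critical value in $(\bar p,\bar x)$ of
\[
S_{k-1}(p_1,\dots,p_{k-1},\bar x)+S(\bar p,p_k,x)-\langle\bar p,\bar x\rangle .
\]
The critical point is given by $\bar p=\partial_{\bar x}S_{k-1}$ and $\bar x=\partial_{\bar p}S$. Hence $S_k$ generates the $k$-fold product:
\begin{equation}\label{eq:kfold}
(p_1,\partial_{p_1}S_k)\cdots(p_k,\partial_{p_k}S_k)=(\partial_xS_k,x).
\end{equation}
Solving for the critical point by iteration only joins trees along edges. Therefore $S_k-\langle p_1+\dots+p_k,x\rangle$ is a series of symbols of Kontsevich trees, with coefficients independent of $\pi$ and $d$.

Fix $k\ge2$. Divide the circle $\R/(k+1)\Z$ into the sides $L_j=[j-1,j]$, $0\le j\le k$, and let $\chi_j$ be the indicator function of $L_j$.

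\begin{defn}
A \emph{closed polygon} is a pair $(X,P)$ of formal series, where $P$ is a covector without constant term and $X(t)\in\R^d$ is continuous on the circle, such that in the interior of each side
\begin{equation}\label{eq:polygon}
\dot X=\pi^\sharp(X)\Big(\sum_{j=1}^k\chi_jp_j-\chi_0P\Big),\qquad\text{and}\qquad \int_{L_0}X\,dt=x .
\end{equation}
\end{defn}

\begin{lem}\label{lem:exist}
There is a closed polygon with $P=\partial_xS_k$ and $\int_{L_j}X\,dt=\partial_{p_j}S_k$ for $1\le j\le k$.
\end{lem}

\begin{proof}
Follow the paths of the factors in \eqref{eq:kfold} in order, and then the path of their product backwards. The endpoints match by Theorems \ref{thm:CDF} and \ref{thm:source}.
\end{proof}

\section{A basis of elementary differentials}\label{sec:basis}

\subsection{Trees and elementary differentials}

\begin{defn}
\emph{Vector trees} and \emph{covector trees} are defined by a joint recursion. The letters $\p_1,\dots,\p_k$ are covector trees. If $v_1,\dots,v_r$, with $r\ge0$, are vector trees and $\xi,\eta$ are covector trees, then
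\[
[v_1,\dots,v_r;\xi]\ \text{ is a vector tree},\qquad [v_1,\dots,v_r;\xi,\eta]\ \text{ is a covector tree}.
\]
The order of the $v_i$ is irrelevant. The entries of a bracket are its \emph{branches}, and $\xi$ is its \emph{pivot}. The \emph{degree} $|a|$ of a tree $a$ is its number of letters, counted with multiplicity. The vector tree $\hat\xi=[\,;\xi]$, with $r=0$, is called \emph{bare}.
\end{defn}

There are finitely many trees of each degree. We abbreviate a family $(v_i)_{i\in I}$ by $v_I$. The \emph{symmetry coefficient} $\sigma$ of a letter is $1$. That of a bracket is the product of the coefficients of all its branches, times $n_1!\,n_2!\cdots$, where $n_1,n_2,\dots$ are the multiplicities of the distinct vector branches.

For constant vectors $u_I$ and covectors $\lambda,\mu$, let
\[
B(u_I;\lambda,\mu)=\Big(\prod_{i\in I}\partial_{u_i}\Big)\pi(\lambda,\mu)\Big|_x .
\]
Define a vector $N(u_I;\lambda)$ and a covector $C(u_I;\lambda,\mu)$ by
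\[
\langle\mu,N(u_I;\lambda)\rangle=B(u_I;\lambda,\mu),\qquad \langle C(u_I;\lambda,\mu),u\rangle=B(u_I,u;\lambda,\mu).
\]
The \emph{elementary differentials} are
\[
D_{\p_j}=p_j,\qquad D_{[v_I;\xi]}=N(D_{v_I};D_\xi),\qquad D_{[v_I;\xi,\eta]}=C(D_{v_I};D_\xi,D_\eta).
\]
For $b=[v_I;\xi,\eta]$ we also put $B_b=B(D_{v_I};D_\xi,D_\eta)$. Inside $N$, $C$ and $B$ we shall write a tree in place of its elementary differential.

Draw a bracket as a vertex, its root, with edges coming in from the $v_i$ and going out to the covector branches. Then $b=[v_I;\xi,\eta]$ is a Kontsevich tree with a marked aerial vertex, and $B_b$ is its symbol. Conversely, marking an aerial vertex of a Kontsevich tree $\Gamma$ gives such a $b$, with $\hat B_\Gamma=\pm B_b$. By the Leibniz rule, $\partial_x\hat B_\Gamma$ is the sum of the corresponding $\pm D_b$ over all markings. Cutting an edge of $\Gamma$ gives a vector tree $v$ and a covector tree $\xi$ with $\hat B_\Gamma=\pm\langle D_\xi,D_v\rangle$.

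We regard these expressions as functions of $(d,\pi,x,p_1,\dots,p_k)$, where $\pi$ is Poisson. Let $\cV$, $\cC$ and $\cF$ be the real vector spaces spanned by the $D_v$, the $D_\xi$ and the $B_b$, respectively. They are graded by the degree.

Differentiating the Jacobi identity along $u_I$ gives
\begin{equation}\label{eq:J0}
\sum_{\mathrm{cyc}}\sum_{K\subset I}B\big(u_{I\setminus K},N(u_K;\zeta);\xi,\eta\big)=0,
\end{equation}
where the first sum is over the cyclic permutations of the covectors $\zeta,\xi,\eta$. Reading this as a linear function of $\zeta$, we get
\begin{multline}\label{eq:J1}
\sum_{K\subset I}\Big(N\big(u_{I\setminus K},N(u_K;\xi);\eta\big)-N\big(u_{I\setminus K},N(u_K;\eta);\xi\big)\Big)\\
=\sum_{K\subset I}N\big(u_K;C(u_{I\setminus K};\xi,\eta)\big).
\end{multline}
Differentiating \eqref{eq:J0} once more, we get
\begin{equation}\label{eq:J2}
\sum_{\mathrm{cyc}}\sum_{K\subset I}\Big(C\big(u_{I\setminus K},N(u_K;\zeta);\xi,\eta\big)+C\big(u_K;\zeta,C(u_{I\setminus K};\xi,\eta)\big)\Big)=0 .
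\end{equation}

\subsection{Normal trees}

Fix a total order on covector trees such that $\p_1<\dots<\p_k$ and such that $|\xi|<|\eta|$ implies $\xi<\eta$.

\begin{defn}
Letters are \emph{normal}. A tree $[v_I;\xi]$ or $[v_I;\xi,\eta]$ is \emph{normal} if
\begin{enumerate}
\item all its branches are normal;
\item $\xi\le\zeta$ for every bare branch $v_i=\hat\zeta$;
\item $\xi<\eta$, in the case of a covector tree.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:span}
For every tree $a$, the elementary differential $D_a$ is an integer combination of elementary differentials of normal trees of the same kind and degree. If $a$ is a covector tree with a branch of degree greater than $|a|/2$, the combination can be chosen so that every tree in it has such a branch.
\end{lem}

\begin{proof}
We use induction on the degree, treating covector trees before vector trees, and then induction on the number $r$ of vector branches. Expanding the branches changes neither $r$ nor their degrees, so we may assume that they are normal.

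Let $a$ be a covector tree. By antisymmetry we may assume (3). If (2) fails, write $a=[v_I,\hat\zeta;\xi,\eta]$ with $\zeta<\xi$ and $\zeta$ minimal among the bare branches. By \eqref{eq:J2},
\[
C(v_I,\hat\zeta;\xi,\eta)=C(v_I,\hat\xi;\zeta,\eta)-C(v_I,\hat\eta;\zeta,\xi)+\cdots .
\]
The two displayed trees on the right are normal, and the omitted ones have fewer than $r$ vector branches. In every term, the degrees of the branches arise from those of $a$ by grouping and adding. This proves both assertions for covector trees.

Now let $a$ be a vector tree. If (2) fails, write $a=[v_I,\hat\zeta;\xi]$ with $\zeta$ as before. By \eqref{eq:J1},
\[
N(v_I,\hat\zeta;\xi)=N(v_I,\hat\xi;\zeta)+\cdots ,
\]
where the displayed tree on the right is normal and the omitted ones have fewer vector branches.
\end{proof}

\begin{thm}\label{thm:normal}
The $D_v$ with $v$ normal form a basis of $\cV$, and the $D_\xi$ with $\xi$ normal form a basis of $\cC$. They are already linearly independent on symplectic Poisson structures with polynomial coefficients. In particular, the map $\pi^\sharp(x):\cC\to\cV$, $D_\xi\mapsto D_{\hat\xi}$, is injective.
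\end{thm}

\begin{proof}
By Lemma \ref{lem:span} it remains to prove independence. It suffices to treat vector trees, because $\hat\xi$ is normal whenever $\xi$ is. Fix $m$. We construct one Poisson structure on which the normal vector trees of degree at most $m$ take independent values.

Define a graded vector space $A=A_1\oplus\dots\oplus A_m$ recursively. The letters form a basis of $A_1$, and
\[
A_n=\bigoplus_{r\ge1}\big(\Sym^rA\otimes A\big)_n\qquad(2\le n\le m).
\]
For $a\in A$, consider the polynomial vector field on $A$
\[
U_a(z)=a+\sum_{r\ge1}\frac1{r!}\,z^r\otimes a ,
\]
where terms of degree greater than $m$ are dropped. For each $z$, the map $a\mapsto U_a(z)$ is unipotent. So $z$ and the fiberwise linear functions $h_a$ defined by the $U_a$ give polynomial coordinates $(z,h)$ on $T^*A$, with polynomial inverse. Let $\pi$ be the canonical Poisson structure written in these coordinates, with the sign for which $\{h_a,f(z)\}=U_af$. The bracket $\{h_a,h_{a'}\}$ is linear in $h$.

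Along $\{h=0\}$ we have $\pi^\sharp(dh_a)=(U_a(z),0)$, and the differential of $\pi(dh_a,dh_{a'})$ is a combination of the $dh$'s. Take $x=(0,0)$ and $p_j=dh_{\p_j}$. By induction, every $D_v$ lies in $A=A\times\{0\}$, and every $D_\xi$ equals $dh_a$ with $a=D_{\hat\xi}$. Moreover $D_{\hat\p_j}=\p_j$, and
\begin{equation}\label{eq:top1}
D_{[v_1,\dots,v_r;\xi]}=D_{v_1}\cdots D_{v_r}\otimes D_{\hat\xi}\qquad(r\ge1).
\end{equation}
For $b=[v_1,\dots,v_r;\xi,\eta]$, identity \eqref{eq:J1} gives
\begin{equation}\label{eq:top2}
D_{\hat b}=D_{v_1}\cdots D_{v_r}D_{\hat\xi}\otimes D_{\hat\eta}-D_{v_1}\cdots D_{v_r}D_{\hat\eta}\otimes D_{\hat\xi}+\cdots ,
\end{equation}
with the omitted terms in $\bigoplus_{s\le r}\Sym^sA\otimes A$. The same identities show that $D_v\in A_{|v|}$.

Independence in degree $1$ is clear. Let $2\le n\le m$, and assume independence in degrees less than $n$. Then the monomials $D_{v_1}\cdots D_{v_s}\otimes D_{\hat\eta}$ of degree $n$, with $s\ge1$ and all $v_i,\eta$ normal, are independent. Call such a monomial \emph{minimal} if $\eta\le\zeta$ for every bare factor $v_i=\hat\zeta$.

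The non-bare normal trees give distinct minimal monomials in \eqref{eq:top1}. For normal $b$, the second monomial in \eqref{eq:top2} is minimal and the first is not. The first also determines $b$, since $\hat\xi$ is its smallest bare factor. Hence the displayed parts of \eqref{eq:top1} and \eqref{eq:top2}, taken over all normal vector trees of degree $n$, are independent. A nontrivial relation among these trees would give one among the displayed parts, by projecting to $\Sym^sA\otimes A$ for the largest $s$ that occurs. This completes the induction.
\end{proof}

\subsection{Central trees}

A Kontsevich tree has no preferred root. To obtain a basis of $\cF$, we place the root at the centroid of the legs.

\begin{defn}
A normal covector tree $b=[v_1,\dots,v_r;\xi,\eta]$ of degree $m$ is \emph{central} if one of the following holds:
\begin{enumerate}
\item[(a)] all its branches have degree less than $m/2$;
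\item[(b)] some $v_i$ has degree $m/2$ and is not bare;
\item[(c)] $r=0$ and $|\xi|=|\eta|=m/2$.
\end{enumerate}
\end{defn}

In case (b) there are at least three branches, so all the others have degree less than $m/2$.

\begin{thm}\label{thm:central}
The $B_b$ with $b$ central form a basis of $\cF$, and every tree symbol is an integer combination of them. For $f\in\cF$, the coefficient of $B_b$ in $f$ equals the coefficient of $D_b$ in the expansion of $\partial_xf$ in normal trees.
\end{thm}

\begin{proof}
Let $\Gamma$ be a Kontsevich tree with $m$ legs. Suppose first that some edge has $m/2$ legs on each side. By Lemma \ref{lem:span}, $\hat B_\Gamma$ is an integer combination of pairings $\langle D_\theta,D_v\rangle$ with $\theta$ and $v$ normal of degree $m/2$. If $v=\hat\xi$, the pairing is $B(\,;\xi,\theta)$, which is zero or, up to sign, of type (c). If $v$ is not bare, then $m/2\ge2$, so $\theta=[v_I;\xi,\eta]$. The pairing is then $B(v_I,v;\xi,\eta)$, of type (b).

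Otherwise, orient every edge towards the side with more legs. A sink is an aerial vertex all of whose branches have degree less than $m/2$. We argue by induction on its number $r$ of vector branches. As before, we may assume that the branches are normal and that (3) holds. If (2) holds, the tree is of type (a). If not, \eqref{eq:J0} gives
\[
B(v_I,\hat\zeta;\xi,\eta)=B(v_I,\hat\xi;\zeta,\eta)-B(v_I,\hat\eta;\zeta,\xi)+\cdots
\]
with $\zeta$ minimal, and the two displayed trees on the right are of type (a). Each omitted term consists of two adjacent vertices, each with fewer than $r$ incoming edges, to which branches of degree less than $m/2$ are attached. Either the edge between them has $m/2$ legs on each side, or the endpoint on its heavier side has only branches of degree less than $m/2$. Both cases are already covered. Thus the central trees span.

It remains to prove that, for central $b$ of degree $m$,
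\begin{equation}\label{eq:dB}
\partial_xB_b=D_b+(\text{a combination of non-central normal trees}).
\end{equation}
Independence and the last assertion then follow from Theorem \ref{thm:normal}.

Marking the root of $b$ gives $D_b$. Any other aerial vertex $u$ lies in some branch $a$ of $b$. The branch at $u$ that contains the old root has degree at least $m-|a|\ge m/2$. If this degree exceeds $m/2$, Lemma \ref{lem:span} shows that marking $u$ contributes only non-central trees.

If it equals $m/2$, then $|a|=m/2$, so $a$ is not a bare vector tree. The root of $a$ therefore has at least two branches, each containing a leg, and this forces $u$ to be the root of $a$. There are two cases.
\begin{itemize}
\item In case (b), write $b=[v_I,a;\xi,\eta]$ and $a=[v_K;\zeta]$, with $K\ne\emptyset$. Marking $u$ gives $[v_K;\zeta,\theta]$, where $\theta=[v_I;\xi,\eta]$.
\item In case (c), write $a=[v_K;\zeta,\theta]$ and let $a'$ be the other branch of $b$. Marking $u$ gives $[v_K,\widehat{a'};\zeta,\theta]$, up to sign.
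\end{itemize}
Both trees are normal, because $|\zeta|<m/2$. Neither is central: each has at least three branches, and its branch of degree $m/2$ is a covector tree or is bare. This proves \eqref{eq:dB}.
\end{proof}

\section{Explicit formulas for the formal groupoid in $\R^d$}\label{sec:formula}

From now on all vector and covector trees are normal.

\subsection{The iterated integrals}

To each vector tree $v$ we attach a function $F_v(t,s)$. To each covector tree $\xi$ we attach a function $G_\xi(t,s)$, a function $q_\xi(t)$ and a number $w_\xi$. Here $t\in\R/(k+1)\Z$ and $s\in\R$, and $\oint$ denotes integration over the circle.

The recursion uses the following notation. If a tree $a$ has pivot $\zeta$, and $H_a$ stands for $F_a$ or $G_a$, then for any covector tree $\xi$ we put
\begin{equation}\label{eq:state}
H_a^\xi(t,s)=\begin{cases}H_a(t,0)&\text{if }\zeta<\xi,\\ H_a(t,s)&\text{if }\zeta=\xi,\\ H_a(t,q_\zeta(t))&\text{if }\zeta>\xi.\end{cases}
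\end{equation}
For letters we put $G_{\p_j}^\xi=G_{\p_j}$.

\begin{defn}\label{def:integrals}
For a letter, $w_{\p_j}=1$ and $G_{\p_j}(t,s)=\chi_j(t)-\chi_0(t)$. For $b=[v_1,\dots,v_r;\xi,\eta]$,
\begin{align}
w_b&=\oint dt\int_0^{q_\xi(t)}\big(F^\xi_{v_1}\cdots F^\xi_{v_r}\,G^\xi_\eta\big)(t,u)\,du,\label{eq:w}\\
G_b(t,s)&=-w_b\,\chi_0(t)+\int_s^{q_\xi(t)}\big(F^\xi_{v_1}\cdots F^\xi_{v_r}\,G^\xi_\eta\big)(t,u)\,du .\label{eq:G}
\end{align}
For every covector tree $\xi$, the function $q_\xi$ is the continuous function with
\begin{equation}\label{eq:q}
\dot q_\xi(t)=G_\xi(t,0),\qquad\int_{L_0}q_\xi\,dt=0 .
\end{equation}
For $v=[v_1,\dots,v_r;\xi]$,
\begin{equation}\label{eq:F}
F_v(t,s)=y_v+\int_0^s\big(F^\xi_{v_1}\cdots F^\xi_{v_r}\big)(t,u)\,du,\qquad \bar F_v(t)=F_v(t,q_\xi(t)),
\end{equation}
where the constant $y_v$ is fixed by $\int_{L_0}\bar F_v\,dt=0$.
\end{defn}

By \eqref{eq:w} we have $\oint G_\xi(t,0)\,dt=0$, so $q_\xi$ is well defined on the circle. On each side, all these functions are polynomials with rational coefficients. The $F_v$ are continuous in $t$, and $F_{\hat\xi}(t,s)=s$.

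\begin{rem}
The computation of $w_b$ involves only the subtrees of $b$. Give $t$ weight $1$, and give $s$ the degree of the pivot as its weight. By induction, $F_v$, $G_\xi$ and $q_\xi$ then have weighted degree at most $|v|$, $|\xi|-1$ and $|\xi|$. So the number of arithmetic operations needed to find $w_b$ is polynomial in $|b|$ and $k$.
\end{rem}

\subsection{An explicit formula in terms of elementary differentials}

\begin{thm}\label{thm:main}
Let $\pi$ be a Poisson structure on $\R^d$ and let $k\ge2$. Then
\begin{align}
S_k&=\langle p_1+\dots+p_k,x\rangle+\sum_{b\ \mathrm{central}}\frac{w_b}{\sigma(b)}\,B_b,\label{eq:main}\\
\partial_xS_k&=\sum_{\xi\ \mathrm{normal}}\frac{w_\xi}{\sigma(\xi)}\,D_\xi,\label{eq:mainP}\\
\partial_{p_j}S_k&=x+\sum_{v\ \mathrm{normal}}\frac1{\sigma(v)}\Big(\int_{L_j}\bar F_v\,dt\Big)D_v .\label{eq:mainX}
\end{align}
All coefficients are rational. Each sum runs over a basis, so no other coefficients make these formulas valid for all Poisson structures.
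\end{thm}

We construct a closed polygon from the iterated integrals, and then show that it is the polygon of Lemma \ref{lem:exist}. For a tree $a$, write $\mathbf a=D_a/\sigma(a)$. This is a vector or covector computed at the fixed point $x$, and we treat it as a constant.

\begin{prop}\label{prop:polygon}
The series
\[
X(t)=x+\sum_v\bar F_v(t)\,\mathbf v,\qquad P=\sum_\xi w_\xi\,\bxi
\]
form a closed polygon.
\end{prop}

\begin{proof}
Continuity and the condition on $L_0$ hold by construction. To prove the differential equation, we contract $X$ to a constant loop, using one covector tree at a time. For each covector tree $\xi$, put
\[
Z^\xi(t,s)=x+\sum_vF_v^\xi(t,s)\,\mathbf v,\qquad Y^\xi(t,s)=\sum_{\eta>\xi}G_\eta^\xi(t,s)\,\boldsymbol\eta ,
\]
and
\[
E^\xi=\partial_tZ^\xi-\pi^\sharp(Z^\xi)Y^\xi .
\]
We shall show that $E^\xi=0$.

\emph{Dependence on $s$.} If $\zeta<\xi$, then $F^\xi_{\hat\zeta}=0$. So in the Taylor expansion of $\pi^\sharp(Z^\xi)\bxi$, the only families $v_I$ that contribute are those for which $[v_I;\xi]$ is normal. The factorials in Taylor's formula are those in the definition of $\sigma$. By \eqref{eq:state}, only trees with pivot $\xi$ contribute to $\partial_sZ^\xi$. Hence \eqref{eq:F} gives
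\begin{equation}\label{eq:dZ}
\pi^\sharp(Z^\xi)\bxi=\sum_{v=[v_I;\xi]}\Big(\prod_{i\in I}F^\xi_{v_i}\Big)\mathbf v=\partial_sZ^\xi .
\end{equation}
Let $C_z(\lambda,\mu)$ denote the differential at $z$ of the function $\pi(\lambda,\mu)$. Every covector tree with pivot $\xi$ is greater than $\xi$, so it occurs in $Y^\xi$. The same argument, with \eqref{eq:G}, gives
\begin{equation}\label{eq:dY}
C_{Z^\xi}(\bxi,Y^\xi)=\sum_{b=[v_I;\xi,\eta]}\Big(\prod_{i\in I}F^\xi_{v_i}\Big)G^\xi_\eta\,\mathbf b=-\partial_sY^\xi .
\end{equation}

Write $V_\lambda(z)=\pi^\sharp(z)\lambda$, and let $V'_\lambda$ be its Jacobian matrix. The Jacobi identity says that $V'_\mu V_\lambda-V'_\lambda V_\mu=\pi^\sharp(z)C_z(\lambda,\mu)$. Evaluating at $z=Z^\xi$ and writing $Y=Y^\xi$, we get from \eqref{eq:dZ} and \eqref{eq:dY}
\[
\partial_sE^\xi=V'_{\bxi}\,\partial_tZ^\xi-V'_YV_{\bxi}+\pi^\sharp(z)C_z(\bxi,Y)=V'_{\bxi}\,E^\xi .
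\]
This equation is linear and $V'_{\bxi}$ raises the degree. So if $E^\xi(t,0)$ vanishes up to degree $m$, then so does $E^\xi(t,s)$.

\emph{Passing from one tree to the next.} Let $\zeta$ be the successor of $\xi$ among normal covector trees. For a tree $a$ with pivot at most $\xi$, both $H^\xi_a(t,0)$ and $H^\zeta_a(t,q_\zeta(t))$ equal $H_a(t,0)$. For a tree with a larger pivot $\theta$, both equal $H_a(t,q_\theta(t))$. They also agree for letters. Finally, $\zeta$ is a letter or has pivot at most $\xi$, so $G^\xi_\zeta(t,0)=\dot q_\zeta(t)$. Therefore
\[
Z^\xi(t,0)=Z^\zeta(t,q_\zeta(t)),\qquad Y^\xi(t,0)=Y^\zeta(t,q_\zeta(t))+\dot q_\zeta(t)\,\boldsymbol\zeta .
\]
Differentiating the first equality in $t$ and using \eqref{eq:dZ}, we obtain
\begin{equation}\label{eq:glue}
E^\xi(t,0)=E^\zeta(t,q_\zeta(t)).
\end{equation}

\emph{Conclusion.} Fix $m$ and take $\xi$ of degree greater than $m$. Up to degree $m$, we have $Y^\xi=0$ and $Z^\xi=x+\sum_vy_v\mathbf v$, so $E^\xi$ vanishes. Only finitely many trees precede $\xi$. By descending induction, the two previous steps show that $E^{\p_1}$ vanishes up to degree $m$. As $m$ is arbitrary, $E^{\p_1}=0$.

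Every pivot is at least $\p_1$, so $X(t)=Z^{\p_1}(t,q_{\p_1}(t))$. By \eqref{eq:dZ} and $E^{\p_1}=0$,
\[
\dot X=\pi^\sharp(X)\Big(Y^{\p_1}(t,q_{\p_1}(t))+\dot q_{\p_1}\,p_1\Big).
\]
In the last bracket, a letter $\p_j$ has coefficient $\chi_j-\chi_0$. Any other tree $b$ has coefficient $-w_b\chi_0$, by \eqref{eq:G}. This is \eqref{eq:polygon}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(X,P)$ be the polygon of Proposition \ref{prop:polygon}, and let $(X',P')$ be that of Lemma \ref{lem:exist}. The homogeneous components $P_m$ and $P'_m$ belong to $\cC$.

The two polygons agree in degree $0$. Suppose that they agree in degrees less than $m$, for all Poisson structures. By \eqref{eq:polygon}, the component $\delta$ of degree $m$ of $X-X'$ satisfies
\[
\dot\delta=-\chi_0\,\pi^\sharp(x)(P_m-P'_m).
\]
Integrating over the circle gives $\pi^\sharp(x)(P_m-P'_m)=0$, again for all Poisson structures. By Theorem \ref{thm:normal}, $P_m=P'_m$. Then $\delta$ is constant and has mean zero on $L_0$, so $\delta=0$.

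Thus the polygons coincide, which proves \eqref{eq:mainP} and \eqref{eq:mainX}. The components of $S_k-\langle p_1+\dots+p_k,x\rangle$ lie in $\cF$, so \eqref{eq:main} follows from \eqref{eq:mainP} and Theorem \ref{thm:central}. Uniqueness follows from Theorems \ref{thm:normal} and \ref{thm:central}.
\end{proof}

\subsection{Examples}

Let $k=2$ and write $q_j=q_{\p_j}$. As $t$ runs through $L_1,L_2,L_0$, the point $(q_1,q_2)$ runs counterclockwise around the triangle
\[
\Delta=\{(s_1,s_2):-\tfrac12\le s_2\le s_1\le\tfrac12\},
\]
starting at $(-\frac12,-\frac12)$.

\begin{example}[The source map]\label{ex:source}
The only normal covector tree that involves no letter but $\p_j$ is $\p_j$ itself. So the normal vector trees in this one letter are the ordinary rooted trees $\tau=[\tau_1,\dots,\tau_r]$. By \eqref{eq:F}, $F_\tau$ depends only on $s$, and it is the primitive of $F_{\tau_1}\cdots F_{\tau_r}$ with mean zero on $[-\frac12,\frac12]$. The function $I_\tau$ of \eqref{eq:CD} is the primitive of $-I_{\tau_1}\cdots I_{\tau_r}$ with mean zero on $[0,1]$. Hence
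\[
F_\tau(s)=I_\tau(\tfrac12-s).
\]
Since $q_1=\frac12$ on $L_2$, formula \eqref{eq:mainX} for $j=2$ and $p_2=0$ is \eqref{eq:CD}.
\end{example}

\begin{example}[The first terms]
There are $1$, $2$ and $6$ central trees of degrees $2$, $3$ and $4$, all of the form $[v_I;\p_1,\p_2]$. For these, Green's formula turns \eqref{eq:w} into the integral of $\prod_iF^{\p_1}_{v_i}$ over $\Delta$, with $s_1=s$ and $s_2=q_2$. The branches that occur are as follows.
\[
\begin{array}{c|ccccc}
v&\hat\p_1&\hat\p_2&[\hat\p_1;\p_1]&[\hat\p_2;\p_1]&[\hat\p_2;\p_2]\\[2pt]\hline
F_v^{\p_1}&s_1&s_2&\frac12s_1^2-\frac1{24}&s_1s_2-\frac1{12}&\frac12s_2^2-\frac1{24}
\end{array}
\]
With $u_j=\pi^\sharp(x)p_j$, we obtain
\begin{align*}
S={}&\langle p_1+p_2,x\rangle+\tfrac12\pi(p_1,p_2)+\tfrac1{12}B(u_1-u_2;p_1,p_2)\\
&+\tfrac1{48}B(u_1,u_1;p_1,p_2)+\tfrac1{48}B(u_2,u_2;p_1,p_2)-\tfrac1{24}B\big(N(u_2;p_1);p_1,p_2\big)+\cdots .
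\end{align*}
For linear $\pi$, the terms with coefficient $\frac1{48}$ vanish, and the rest is the Baker--Campbell--Hausdorff series through degree $4$. In general, the central trees satisfy further relations on linear structures, so \eqref{eq:main} does not specialize to an expansion in a Hall basis.
\end{example}

\section{Comparison to the Kontsevich weights}\label{sec:Kontsevich}

In this section $k=2$. We determine how much information about the weights $W_\Gamma$ is contained in $S$.

\subsection{Linear relations}

By Theorem \ref{thm:central} we can write $\hat B_\Gamma=\sum_bR(\Gamma,b)B_b$, with $b$ central. The integers $R(\Gamma,b)$ are computed by the reduction in the proof of that theorem. Comparing \eqref{eq:SK} with \eqref{eq:main} gives the following.

\begin{cor}\label{cor:weights}
For every central tree $b$ of degree $n+1$,
\[
\frac1{2^n\,n!}\sum_{\Gamma\in T_{n,2}}R(\Gamma,b)\,W_\Gamma=\frac{w_b}{\sigma(b)} .
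\]
These equations are independent. A system of numbers can replace the $W_\Gamma$ in \eqref{eq:SK}, for all Poisson structures, if and only if it satisfies them.
\end{cor}

\subsection{Individual weights}

Let $\cT$ be the vector space spanned by Kontsevich trees with unlabelled aerial vertices, modulo the rule that exchanging the two edges leaving a vertex changes the sign. Call a tree $\Gamma\neq0$ in $\cT$ \emph{rigid} if its coefficient is zero in every element of $\cT$ whose symbol vanishes for all Poisson structures. Thus $\Gamma$ is rigid exactly when all tree expansions of $S$ give it the same coefficient.

Let $f=(\tau_1,\dots,\tau_r)$ and $f'=(\tau'_1,\dots,\tau'_{r'})$ be forests of rooted trees, possibly empty. Graft both onto a new root, and define a Kontsevich tree $\Gamma_{f,f'}$ as follows. The edges of the root end at $\p_1$ and $\p_2$, in this order. The first edge of a vertex of $f$ ends at $\p_1$, the first edge of a vertex of $f'$ ends at $\p_2$, and all their second edges point towards the root. The trees whose weights are computed in \cite{CD} are those with $f'$ empty.

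\begin{thm}\label{thm:rigid}
A Kontsevich tree is rigid if and only if it is equal to some $\pm\Gamma_{f,f'}$ in $\cT$. The weight of $\Gamma_{f,f'}$ is
\begin{equation}\label{eq:twosided}
W_{\Gamma_{f,f'}}=\iint_{0\le\theta\le\lambda\le1}\ \prod_{i=1}^rI_{\tau_i}(\theta)\prod_{j=1}^{r'}I_{\tau'_j}(\lambda)\,d\theta\,d\lambda .
\end{equation}
\end{thm}

\begin{proof}
Here isomorphisms of trees and branches preserve directions and letters, but not necessarily the order of the edges leaving a vertex. An aerial edge $e$ from $a$ to $a'$ has three \emph{outputs}: the other outgoing branch of $a$ and the two outgoing branches of $a'$. Call $e$ \emph{locked} if two of its outputs are isomorphic.

Each aerial edge $e$ of $\Gamma$ gives a \emph{Jacobi relation} in $\cT$. It is the left side of \eqref{eq:J0}, with the outputs of $e$ as $\zeta,\xi,\eta$ and the other incoming branches of $a$ and $a'$ as $u_I$. For trees with a marked vertex there is the same relation; if the mark is on $a$ or $a'$, we sum over both positions of the mark. These relations are antisymmetric in the three outputs.

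\emph{The trees $\Gamma_{f,f'}$ are rigid.} Automorphisms of $\Gamma_{f,f'}$ preserve the order of the edges, so it is nonzero in $\cT$. Marking its root gives a normal covector tree
\[
b=[\tau_1,\dots,\tau_r,\tau'_1,\dots,\tau'_{r'};\p_1,\p_2].
\]
For every aerial edge of $b$, two of the outputs are legs with the same letter. So any Jacobi relation having $b$ among its terms is identically zero. The reduction in Lemma \ref{lem:span} uses only antisymmetry and Jacobi relations, and therefore never changes the coefficient of $b$.

It follows that the coefficient of $\Gamma_{f,f'}$ in an element of $\cT$ equals the coefficient of $D_b$ in the normal expansion of the $x$-derivative of its symbol. By Theorem \ref{thm:normal}, $\Gamma_{f,f'}$ is rigid.

\emph{The weight.} If $\Gamma_{f,f'}$ has $n$ aerial vertices, then relabelling them and reordering edges produces $2^nn!/\sigma(b)$ elements of $T_{n,2}$. All contribute equally to \eqref{eq:SK}. By the previous step and \eqref{eq:mainP}, $W_{\Gamma_{f,f'}}=w_b$. By Example \ref{ex:source},
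\[
w_b=\oint\Big(\int_0^{q_1}\prod_iI_{\tau_i}(\tfrac12-s)\,ds\Big)\prod_jI_{\tau'_j}(\tfrac12-q_2)\,dq_2 .
\]
Green's formula on $\Delta$, with $\theta=\frac12-s_1$ and $\lambda=\frac12-s_2$, gives \eqref{eq:twosided}.

\emph{Every aerial edge of a rigid tree is locked.} Let $\Gamma\ne0$ have an edge $e$ that is not locked. We show that $\Gamma$ does not cancel in the Jacobi relation of $e$. Each term of this relation is a tree with a distinguished edge, and the terms differ only in how the branches are distributed between the two ends of that edge. Let $(\Gamma_1,e_1)$ and $(\Gamma_2,e_2)$ be two terms with $\Gamma_1\cong\Gamma_2$.

Define the size of an aerial edge as the number of aerial vertices on its smaller side. The undistinguished edges have the same sizes in $\Gamma_1$ and $\Gamma_2$, so $e_1$ and $e_2$ have the same size $s$. Consider all sides of aerial edges of $\Gamma_i$ that have exactly $s$ aerial vertices, regarded as branches. Such a side cannot contain both ends of $e_i$, since it would then strictly contain a side of $e_i$. So it is either a side of $e_i$ or lies in one of the distributed branches. Those of the second kind are the same for $i=1,2$. Cancelling them, we find that a side of $e_1$ is isomorphic to a side of $e_2$, with the same direction of the cut edge.

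The two distributions therefore differ by a permutation of isomorphic branches. The three outputs are pairwise non-isomorphic, so only incoming branches are permuted, and the two terms are equal in $\cT$. Hence $\Gamma$ has a nonzero coefficient in the Jacobi relation of $e$, and $\Gamma$ is not rigid.

\emph{Trees with all edges locked.} Let $\Gamma\ne0$ be such a tree. The two outgoing branches of any vertex are non-isomorphic, as otherwise $\Gamma=0$. So, for an aerial edge $e$ from $a$ to $a'$, the other outgoing branch of $a$ is isomorphic to an outgoing branch of $a'$. In particular it is smaller than the branch of $a$ through $e$. This cannot hold for both edges leaving $a$, so at most one of them is aerial.

Counting edges, exactly one vertex has no outgoing aerial edge, and the aerial edges form a tree oriented towards it. The two legs of this vertex carry different letters. The leg of any other vertex carries the same letter as a leg of its parent. Hence $\Gamma=\pm\Gamma_{f,f'}$.
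\end{proof}

\begin{rem}
Formula \eqref{eq:twosided} can also be reached by the Fubini argument of \cite{Kathotia,CD}. The content of Theorem \ref{thm:rigid} is that these are the only weights that $S$ determines individually. The coefficient of any other tree can be changed at will, by adjusting the remaining coefficients, without changing $S$. This applies in particular to the tree of Felder and Willwacher \cite{FW}.
\end{rem}

\appendix

\section{Kontsevich's trees, symbols and weights}\label{app}

A \emph{Kontsevich tree} is a finite directed tree with $n\ge1$ \emph{aerial} vertices. Each aerial vertex has two ordered outgoing edges and any number of incoming ones. All other vertices are \emph{legs}. A leg is the endpoint of a single incoming edge, and carries one of the letters $\p_1,\dots,\p_k$. There are $n+1$ legs. An edge is \emph{aerial} if it joins two aerial vertices.

The \emph{symbol} $\hat B_\Gamma$ is obtained by putting an index on every edge, $\pi^{ij}$ at an aerial vertex with outgoing indices $i,j$, a derivative $\partial_l$ of this factor for each incoming index $l$, and the matching component of $p_j$ at a leg $\p_j$. One then sums over all indices and evaluates at $x$.

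The set $T_{n,2}$ consists of the trees with $k=2$ whose aerial vertices are labelled $1,\dots,n$. Gluing all legs $\p_1$ into one terrestrial vertex, and all legs $\p_2$ into another, gives the graphs of \cite{Kontsevich,CDF}. The \emph{weight} $W_\Gamma$ is the integral of
\[
\bigwedge_{i=1}^nd\phi_i^1\wedge d\phi_i^2
\]
over the configurations of the aerial vertices in the upper half-plane, with the terrestrial vertices at $0$ and $1$. Here $\phi_i^1,\phi_i^2$ are the hyperbolic angles of the two edges leaving the vertex $i$, normalized to have period $1$. As in \cite{Kathotia,CD}, no factor $1/n!$ is included. The weight does not depend on the labelling, and it changes sign when the two edges leaving a vertex are exchanged.

\end{document}
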